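\documentclass[12pt]{amsart}
\usepackage[margin=60pt]{geometry}
\usepackage{amssymb,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathbf X}
\newcommand{\Vol}{\mathsf V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Range, displacement and limit profile on trees]{Range, displacement and limit profile of excited and once-reinforced random walks on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast multi-excited and once-reinforced random walks explore a tree. On an arbitrary locally finite tree, we bound the time, the range and the displacement at the $u$-th return to the root from both sides by weighted isoperimetric profiles. The branching-ruin criterion for recurrence is the qualitative part of these bounds. On $\Z^d$-like trees we compute the almost sure growth exponents for every strength $\theta\ge1$ of the interaction. There are four phases, separated at $\theta=d-1$, $d$ and $d+1$. In the last phase the range has order $n^{d/(d+1)}$, which is the order conjectured for the strongly once-reinforced walk on $\Z^d$, and we prove a strong law with an explicit constant. We also prove a shape theorem: the spherical averages of the local times converge to an inverse gamma mixture of cones.
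\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A random walk that is pushed back whenever it meets new territory should stay inside a slowly growing region. If that region is a ball of radius $r$ in $\Z^d$, its boundary takes about $r^d$ steps to advance by one unit. After $n$ steps the walk should therefore have visited about $n^{d/(d+1)}$ sites. This picture has been predicted for two models: the walk excited towards the origin, and the once-reinforced walk with strong reinforcement. Trees of polynomial growth are the standard testing ground for both, and on them the threshold between recurrence and transience is known. In this paper we describe what the walks do on either side of that threshold, and we find exactly when the predicted picture holds.

\subsection{Description of the models and main results}

Let $\T$ be an infinite locally finite tree whose root $\rho$ has a single child $o$. Any rooted tree takes this form once an edge is attached above its root. Write $|x|$ for the depth of a vertex $x$, $x^{-1}$ for its parent, and $\T_x$ for the subtree formed by $x$ and its descendants. Let $S_k=\{x:|x|=k\}$ and $\Vol(r)=\#\{x:1\le|x|\le r\}$. Sums over vertices never include $\rho$.

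Let $\X=(X_n)_{n\ge0}$ be one of the following nearest-neighbour walks, started at $\rho$. At each step it chooses a neighbour with probability proportional to the weights described below.
\begin{itemize}
\item The \textbf{multi-excited random walk} (MERW) of Mills and Nguyen \cite{MN}. Fix $\alpha_1,\dots,\alpha_M\ge0$. On the $j$-th visit to $x\ne\rho$, each child has weight $1$. The parent has weight $1+\alpha_j\deg(x)$ if $j\le M$, and weight $1$ if $j>M$. Set $D=\sum_{j=1}^M\alpha_j/(1+\alpha_j)$.
\item The \textbf{once-reinforced random walk} (ORRW) with parameter $a\ge1$. An edge has weight $1$ until it is first crossed and weight $a$ afterwards. Set $D=a-1$.
\end{itemize}
In both cases we call $\theta:=D+1\ge1$ the \textbf{strength} of the interaction. Let
$$R_n=\{X_0,\dots,X_n\},\qquad H_n=\max_{k\le n}|X_k|,\qquad L_n=\#\{1\le k\le n:X_k=\rho\},$$
and let $\sigma_u=\inf\{n:L_n=u\}$ be the $u$-th return time to the root.

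Excited walks go back to Benjamini and Wilson \cite{BW} and Zerner \cite{Ze}, and the ORRW to Davis \cite{Da}. Beffara and Sidoravicius conjectured that the ORRW on $\Z^d$ with large $a$ is recurrent and has a limit shape; see \cite{Be,Ko}. The predicted radius is $n^{1/(d+1)}$ and the predicted range is $n^{d/(d+1)}$. Bou-Rabee and Peres \cite{BP} proved the lower bound on the range, and the upper bound is open. For the walk on $\Z^d$ excited towards the origin, Bou-Rabee, Nguyen, Peres and Singh \cite{BNPS} proved Kozma's conjecture that the range is asymptotically a ball. They also showed that the local times converge to a cone. Kious, Schapira and Singh \cite{KSS} proved a shape theorem for the strongly once-reinforced walk on cylinders.

On regular trees both walks are transient \cite{DKL,Vo,BS}. Kious and Sidoravicius \cite{KS} found the first phase transition for the ORRW, on a family of trees that imitate $\Z^d$. The critical value on a general tree is the \textbf{branching-ruin number}
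$$\mathrm{br}_r(\T)=\sup\Big\{\gamma>0:\ \inf_{\pi}\sum_{e\in\pi}|e|^{-\gamma}>0\Big\},$$
where $\pi$ ranges over the cutsets separating $\rho$ from infinity. The walk is recurrent if $\theta>\mathrm{br}_r(\T)$ and transient if $\theta<\mathrm{br}_r(\T)$. This is due to Collevecchio, Kious and Sidoravicius \cite{CKS} for the ORRW, and to Mills and Nguyen \cite{MN} for the MERW, following \cite{CHK,LN}. To our knowledge, the range and the displacement of these walks had not been determined on such trees.

For real $d>1$, we call $\T$ \textbf{$\Z^d$-like} if there is a constant $C$ such that
\begin{equation}\label{eq:like}
C^{-1}(n/|x|)^{d-1}\le|\T_x\cap S_n|\le C(n/|x|)^{d-1}\qquad\text{for all }x\ne\rho,\ n\ge|x|.
\end{equation}
Such a tree has $\Vol(r)\asymp r^d$ and $\mathrm{br}_r(\T)=d-1$. In the trees of \cite{KS}, vertices at depths $1,2,4,\dots$ have $q\ge2$ children and all others have one. They are $\Z^d$-like with $d=1+\log_2q$.

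\begin{theorem}[Phase diagram]\label{thm:phases}
Let $\T$ be $\Z^d$-like. Almost surely, $\log L_n/\log n$, $\log|R_n|/\log n$ and $\log H_n/\log n$ converge to the following limits.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{cccc}
\toprule
strength & returns $L_n$ & range $|R_n|$ & displacement $H_n$\\
\midrule
$\theta\le d-1$ & $0$ & $\frac12$ & $\frac12$\\
$d-1\le\theta\le d$ & $\frac{\theta-d+1}{2\theta}$ & $\frac12$ & $\frac12$\\
$d\le\theta\le d+1$ & $\frac{\theta-d+1}{2\theta}$ & $\frac{d(\theta-d+1)}{2\theta}$ & $\frac12$\\
$\theta\ge d+1$ & $\frac1{d+1}$ & $\frac d{d+1}$ & $\frac{\theta}{(d+1)(\theta-d+1)}$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

Thus the recurrent regime splits into three phases. The conjectured range exponent holds exactly when $\theta\ge d+1$. The conjectured displacement exponent $1/(d+1)$ holds for no finite $\theta$.

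The second result is the shape theorem. Let $G$ have the gamma density $t^{\theta-1}e^{-t}/\Gamma(\theta)$, and set
$$\zeta=1/G,\qquad m_0(t)=\P(\zeta>t),\qquad m_1(t)=1-D\,\E[t\wedge\zeta].$$
When $D>0$ we have $\E\zeta=1/D$, so $m_1(t)=D\,\E[(\zeta-t)_+]$ is a mixture of cones. Let $\mathsf C_n(x)$ be the number of steps from $x^{-1}$ to $x$ up to time $n$.

\begin{theorem}[Limit profile]\label{thm:shape}
Let $\T$ be $\Z^d$-like and let $\theta>d-1$. Almost surely, the following statements hold as $u\to\infty$.
\begin{enumerate}
\item[(i)] For every $t_0<\infty$, uniformly in $1\le k\le t_0u$,
$$\frac{|R_{\sigma_u}\cap S_k|}{|S_k|}-m_0(k/u)\to0,\qquad \frac1{u|S_k|}\sum_{x\in S_k}\mathsf C_{\sigma_u}(x)-m_1(k/u)\to0.$$
\item[(ii)] If $\theta>d$, then $|R_{\sigma_u}|\sim\E[\Vol(u\zeta)]$.
\item[(iii)] If $\theta>d+1$, then $\sigma_u\sim2D\,\E\int_0^{u\zeta}\Vol(r)\,dr$.
\end{enumerate}
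In particular, if $\theta>d+1$ and $\Vol(r)\sim vr^d$, then almost surely
\begin{equation}\label{eq:slln}
\frac{L_n}{n^{1/(d+1)}}\to\lambda:=\left(\frac{(d+1)\Gamma(\theta)}{2Dv\,\Gamma(\theta-d-1)}\right)^{\frac1{d+1}},\qquad
\frac{|R_n|}{n^{d/(d+1)}}\to v\lambda^d\,\frac{\Gamma(\theta-d)}{\Gamma(\theta)}.
\end{equation}
\end{theorem}

The limit is deterministic but has no sharp boundary, since $0<m_0(t)<1$ for every $t>0$. As $\theta\to\infty$, the variable $\theta\zeta$ tends to $1$ and the mixture degenerates to a single cone, which is the profile found on $\Z^d$ in \cite{BNPS}.

Trees satisfying the hypothesis of \eqref{eq:slln} exist for every $d>1$. Let $S_k$ be a partition of $[0,1]$ into $\lceil k^{d-1}\rceil$ dyadic intervals, obtained from $S_{k-1}$ by repeatedly halving a longest interval, and let inclusion define the edges.

The third result holds on every tree. For a finite subtree $K\ni\rho$, let $\partial K$ be the set of vertices outside $K$ whose parent lies in $K$. For $u\ge1$ and $s\in\{0,1\}$, define
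$$p_u(x)=\Big(\frac u{|x|}\Big)^\theta,\qquad \tilde p_u(x)=\frac{p_u(x)}{(1+\log_+(|x|/u))^2},\qquad w_s(x)=u^\theta(u+|x|)^{s-\theta}.$$
We extend these weights to sets by summation. We consider three quantities, each with an associated cost:
\begin{align*}
U_0(u)&=|R_{\sigma_u}|-1, & U_1(u)&=\sigma_u/2, & U_*(u)&=H_{\sigma_u},\\
c_0(K)&=w_0(K), & c_1(K)&=w_1(K), & c_*(K)&=\max_{x\in K}|x|.
\end{align*}
The three quantities are infinite when $\sigma_u=\infty$. For $s\in\{0,1,*\}$, define the \textbf{isoperimetric profiles}
$$I_s(u,t)=\inf\{c_s(K):p_u(\partial K)\le t\},\qquad \tilde I_s(u,t)=\inf\{c_s(K):\tilde p_u(\partial K)\le t\},$$
with $\inf\emptyset=\infty$.

\begin{theorem}[General trees]\label{thm:general}
There are constants $c,C,u_0>0$, depending only on the parameters of the walk, with the following property. For every tree $\T$, every $u\ge u_0$, every $A\ge2$ and every $s\in\{0,1,*\}$,
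$$\P\Big(A^{-1}\tilde I_s(u,A)\le U_s(u)\le A\,I_s(u,1/A)\Big)\ge1-CA^{-c}.$$
\end{theorem}

This contains the criteria of \cite{CKS,MN}. If $\theta>\mathrm{br}_r(\T)$, then $I_s$ is always finite, so every $\sigma_u$ is finite almost surely. If $\theta<\mathrm{br}_r(\T)$, then $\inf_K\tilde p_u(\partial K)\to\infty$ as $u\to\infty$, so $\P(\sigma_u=\infty)\to1$.

The next corollary needs no regularity of the branching. For instance, part (i) applies to every geodesic spanning tree of $\Z^d$ with an edge attached above the origin.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] If $\Vol(r)\asymp r^d$ and $\theta>d+1$, then $|R_n|/n^{d/(d+1)}$ and its reciprocal are tight.
\item[(ii)] On every tree, $\E\sigma_1<\infty$ if and only if $\sum_x|x|^{-D}<\infty$.
\end{enumerate}
\end{corollary}

All our proofs use the absence of cycles. They do not settle the conjecture on $\Z^d$ itself.

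\subsection{Structure of the paper and strategies of the proof}

In Section~\ref{sec:strong} we build the walk from independent stacks of instructions. The crossing numbers at time $\sigma_u$ then form a tree-indexed Markov chain. This is the Ray--Knight method of T\'oth \cite{To}, which Basdevant and Singh \cite{BS} used on trees. In Section~\ref{sec:forward} we study the chain along a single path, from an arbitrary initial value. The special cases of these moment bounds with initial value $1$ and exponents $0$ and $2\theta$ are in \cite{MN}, and related diffusion approximations on $\Z$ are in \cite{To,KM}.

In Section~\ref{sec:flows} we prove Theorem~\ref{thm:general}. The use of flows and second moments follows Lyons \cite{Ly}. The quasi-independent percolation of \cite{CKS,MN} records only whether a vertex is reached, and it yields events of positive probability. We instead average a nearly harmonic function of the crossing numbers against a flow, which yields events of probability close to one. We also let the flow leak at every vertex, so that the max-flow min-cut theorem measures volume as well as boundary.

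In Section~\ref{sec:like} we evaluate the profiles on $\Z^d$-like trees, treat the case $\theta\le d-1$ by a separate argument, and prove the shape theorem.

Constants $c,C$ may change from line to line. They depend on the parameters of the walk and, in Section~\ref{sec:like}, on the constants in \eqref{eq:like}. We use the convention $0^p=0$ for all $p\ge0$, so that $z^0=\one_{\{z>0\}}$.

\section{Strong construction}\label{sec:strong}

\subsection{Stacks of instructions}

At each vertex $x\ne\rho$ we place an infinite sequence of neighbours of $x$, called \textbf{instructions}, independently over $x$. On its $j$-th visit to $x$, the walk follows the $j$-th instruction there.

For the MERW the instructions at $x$ are independent, with the weights given above. For the ORRW they are drawn one after another: the parent has weight $a$, a child drawn earlier has weight $a$, and every other child has weight $1$. This gives the correct law because every edge of a tree is first crossed away from the root.

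Almost surely, each neighbour occurs infinitely often in each stack. Hence the walk leaves every finite set.

For a child $y$ of $x\neq\rho$, let $\Psi_y(z)$ be the number of instructions at $x$ that point to $y$ and precede the $z$-th instruction pointing to $x^{-1}$. The function $\Psi_y$ is non-decreasing, and $\Psi_y(0)=0$. The next lemma contains everything else that we use about the two models.

\begin{lemma}\label{lem:step}
Uniformly in $\T$ and $y$, for all $z\ge1$ and $p\ge2$,
\begin{gather}
|\E\Psi_y(z)-z+D|\le C/z,\qquad |\E(\Psi_y(z)-z)^2-2z|\le C,\label{eq:H1}\\
\E|\Psi_y(z)-z|^p\le C_pz^{p/2},\label{eq:H2}\\
\P(\Psi_y(z)=0)\ge c_z>0,\qquad \P(\Psi_y(1)\ge z)\ge c_z>0.\label{eq:H3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mathsf N_r$ be the number of failures before the $r$-th success in fair coin tossing. It is a sum of $r$ independent geometric variables, each with mean $1$ and variance $2$.

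For the MERW, let $\mathsf A$ and $\mathsf B$ count those of the first $M$ instructions at $x$ that point to $y$ and to $x^{-1}$, respectively. Then $\E[\mathsf B-\mathsf A]=D$. For $z>M$, the variable $\Psi_y(z)$ has the law of $\mathsf A+\mathsf N_{z-\mathsf B}$, with coins independent of $(\mathsf A,\mathsf B)$. This gives \eqref{eq:H1} and \eqref{eq:H2} for $z>M$, and monotonicity handles $z\le M$. The $j$-th instruction avoids $y$ with probability at least $1/2$. It avoids $x^{-1}$ with probability at least $1/(2+2\alpha_j)$. These bounds give \eqref{eq:H3}.

For the ORRW, let $\mathsf G$ be the number of instructions pointing to $x^{-1}$ before the first one pointing to $y$. It is geometric on $\{0,1,\dots\}$ with mean $a$. The variable $\Psi_y(z)$ has the law of $\one_{\{\mathsf G<z\}}(1+\mathsf N_{z-\mathsf G})$, and all the claims follow.
\end{proof}

\subsection{Crossing numbers}

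For $v\ne\rho$ and $z\ge0$, define a field on $\T_v$ by
$$Z^{v,z}(v)=z,\qquad Z^{v,z}(y)=\Psi_y\big(Z^{v,z}(y^{-1})\big)\quad\text{for }y\in\T_v\setminus\{v\}.$$
It is non-decreasing in $z$ and depends only on the stacks in $\T_v$. Write $Z^u=Z^{o,u}$.

\begin{lemma}\label{lem:RK}
If $\mathsf C_n(v)\le z$, then $\mathsf C_n(y)\le Z^{v,z}(y)$ for all $y\in\T_v$. Equality holds if $\mathsf C_n(v)=z$ and $X_n\notin\T_v$.
\end{lemma}

\begin{proof}
Suppose that $\mathsf C_n(x)=j$. The instructions used at $x$ form an initial segment of its stack. This segment ends no later than the $j$-th instruction pointing to $x^{-1}$, and it ends exactly there if $X_n\notin\T_x$. Hence $\mathsf C_n(y)\le\Psi_y(j)$ for every child $y$ of $x$, with equality if $X_n\notin\T_x$. The lemma follows by induction on the depth.
\end{proof}

If $\sigma_u<\infty$, the lemma gives $\mathsf C_{\sigma_u}=Z^u$. If $\sigma_u=\infty$, it shows that $Z^u$ has infinite support. In both cases,
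\begin{equation}\label{eq:U}
U_s(u)=\sum_xZ^u(x)^s\quad(s=0,1),\qquad U_*(u)=\sup\{|x|:Z^u(x)>0\}.
\end{equation}

\section{Markov chains related to the number of forward steps}\label{sec:forward}

Along a path directed away from the root, the values $Z_0=z,Z_1,Z_2,\dots$ of a field $Z^{v,z}$ form an inhomogeneous Markov chain absorbed at $0$. We write $\P_z$ for its law and drop the index from $\Psi$. All estimates in this section are uniform over paths.

\subsection{Moment bounds}

Fix $p>0$ and expand $t\mapsto t^p$ to second order at $z$ on the event $\{|\Psi(z)-z|\le z/2\}$. By \eqref{eq:H2}, the complementary event contributes less than any power of $z$. Using \eqref{eq:H1} and \eqref{eq:H2}, we obtain
\begin{equation}\label{eq:taylor}
\E\Psi(z)^p=z^p+p(p-\theta)z^{p-1}+O_p(z^{p-3/2}),\qquad z\ge1.
\end{equation}
Hence there is $z_0$ such that, for all $z\ge z_0$:
\begin{itemize}
\item the function $z^\theta-z^{\theta-1/4}$ has non-negative drift;
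\item the function $z^\theta+z^{\theta-1/4}$ has non-positive drift;
\item the function $\sqrt z$ has drift at most $-1/(8\sqrt z)$, because $\theta\ge1$.
\end{itemize}
For a large constant $B$, set
$$f(z)=(z^\theta-z^{\theta-1/4}-z_0^\theta)_+,\qquad g(z)=z^\theta+z^{\theta-1/4}+B\one_{\{z>0\}},\qquad h(z)=\sqrt z+B\one_{\{z>0\}}.$$
Then, for all $z\ge1$,
\begin{equation}\label{eq:lyap}
\E f(\Psi(z))\ge f(z),\qquad \E g(\Psi(z))\le g(z),\qquad \E h(\Psi(z))\le h(z)-\frac1{8\sqrt z}.
\end{equation}
For $z\ge z_0$ this follows from the three drift bounds and, for $f$, from Jensen's inequality. For $z<z_0$ we have $f(z)=0$, and the other two inequalities hold for large $B$ by \eqref{eq:H3}.

We have $f(z)\le z^\theta$. Fix $z_1$ such that $f(z)\ge z^\theta/2$ for all $z\ge z_1$. Since $|f(t)-f(z)|\le C|t-z|(t+z)^{\theta-1}$, the bound \eqref{eq:H2} gives
\begin{equation}\label{eq:varf}
\E\big(f(\Psi(z))-f(z)\big)^2\le Cz^{2\theta-1}.
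\end{equation}

\begin{proposition}\label{prop:mom}
For all $z\ge1$ and $k\ge0$:
\begin{enumerate}
\item[(a)] $\E_zZ_k^p\le C_pz^\theta(z+k)^{p-\theta}$ for every $p\ge0$;
\item[(b)] $\E_1Z_k\ge c(k+1)^{1-\theta}$;
\item[(c)] $\big\|\max_{j\le k}|Z_j-z|\big\|_{L^p(\P_z)}\le C_p\sqrt{zk}$ for $k\le z$ and $p\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The case $p=\theta$ holds because $g(Z_k)$ is a supermartingale. By \eqref{eq:taylor},
$$\E_zZ_{k+1}^p\le\E_zZ_k^p+C_p\E_zZ_k^{p-1}\qquad\text{for }p\ge1.$$
Induction gives the cases $p=\theta+1,\theta+2,\dots$. By H\"older's inequality, it remains to treat $p=0$.

Let $z\le k$, and stop the chain when it first leaves $(0,k)$. By the inequality for $h$ in \eqref{eq:lyap}, it leaves upwards with probability at most $h(z)/\sqrt k$, and the mean exit time is at most $8\sqrt k\,h(z)$. Hence
$$\P_z(Z_k>0)\le C\sqrt{z/k}.$$
Choose $\eps>0$ so small that this bound is at most $3^{-\theta}/2$ whenever $z\le\eps k$. For $k\ge2$, apply the Markov property at time $j=\lfloor k/2\rfloor\ge k/3$ and use the case $p=\theta$:
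\begin{align*}
\P_z(Z_k>0)&\le\tfrac12\,3^{-\theta}\,\P_z(Z_j>0)+\P_z(Z_j>\eps k/2)\\
&\le\tfrac12\,3^{-\theta}\,\P_z(Z_j>0)+C'(z/k)^\theta.
\end{align*}
Induction on $k$ gives $\P_z(Z_k>0)\le\max(1,2C')(z/k)^\theta$ for all $z,k\ge1$. This is the case $p=0$.

(b) For $k\ge1$, \eqref{eq:lyap} and \eqref{eq:H3} give $\E_1Z_k^\theta\ge\E_1f(Z_k)\ge\E_1f(Z_1)\ge c$. By H\"older's inequality,
$$\E_1Z_k^\theta\le(\E_1Z_k)^{1/\theta}\,(\E_1Z_k^{\theta+1})^{1-1/\theta}.$$
Now apply (a) with $p=\theta+1$.

(c) The drift of the chain is bounded, by \eqref{eq:H1}. Up to time $z$, its martingale increments have $L^p$ norm at most $C_p\sqrt z$, by \eqref{eq:H2} and (a). The claim follows from Burkholder's inequality.
\end{proof}

\subsection{Scaling limit}

Let $Y$ solve $dY_t=-D\,dt+\sqrt{2Y_t}\,dW_t$ with $Y_0=1$, absorbed at $0$. Then $2Y$ is a squared Bessel process of dimension $-2D$ started at $2$. A squared Bessel process of dimension $\delta<2$ started at $y$ first hits $0$ at a time distributed as $y/(2G')$, where $G'$ is gamma with parameter $1-\delta/2$; see \cite{GY}. So the lifetime of $Y$ has the law of $\zeta$. It follows that
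$$\P(Y_t>0)=m_0(t),\qquad \E Y_t=m_1(t).$$

\begin{proposition}\label{prop:limit}
If $z\to\infty$ and $k/z\to t\in[0,\infty)$, then $z^{-s}\,\E_zZ_k^s\to m_s(t)$ for $s\in\{0,1\}$, uniformly over paths.
\end{proposition}

\begin{proof}
Take any sequence of paths, fix $\eps\in(0,1)$, and put $Y^z_t=Z_{\lfloor zt\rfloor}/z$. We work on a bounded time interval. By \eqref{eq:H1}, until $Y^z$ falls to level $\eps$, its compensator is $-Dt+o(1)$. Over the same period the predictable bracket of its martingale part is $\int_0^t2Y^z_r\,dr+o(1)$. Its largest jump tends to $0$ in $L^2$, by \eqref{eq:H2} with $p=4$ and Proposition~\ref{prop:mom}(a).

These are the hypotheses of the diffusion approximation theorem \cite[Theorem~7.4.1]{EK}. To apply it, continue the process after it falls to level $\eps$ as a diffusion with drift $-D$ and variance $2\max(y,\eps)$. We conclude that $Y^z$, stopped on falling to level $\eps$, converges in law to $Y$ stopped there, jointly with the stopping time.

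After that time, the original process $Y^z$ survives for a further time $\sqrt\eps$ with probability at most $C\eps^{\theta/2}$, by Proposition~\ref{prop:mom}(a). It rises above $\sqrt\eps$ with probability at most $C\eps^{\theta/2}$, by the maximal inequality for $g(Z_k)$. Letting $\eps\to0$, we see that $Y^z$ and its absorption time converge jointly to $Y$ and its lifetime.

The case $s=0$ follows because $\zeta$ has a continuous law. The case $s=1$ follows because Proposition~\ref{prop:mom}(a) gives uniform integrability.
\end{proof}

\section{Flows and isoperimetric profiles}\label{sec:flows}

\subsection{Averaging against a flow}

\begin{lemma}\label{lem:flow}
Let $v\ne\rho$ and $z\ge z_1$. Let $\mu$ be a finitely supported probability measure on $\T_v$, and put $\varphi(x)=\mu(\T_x)$. Define
$$W=\sum_{x\in\T_v}\mu(x)f(Z^{v,z}(x)),\qquad \mathcal E=z^{-\theta}\sum_{x\in\T_v}\varphi(x)^2(z+|x|-|v|)^{\theta-1}.$$
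Then
$$\P(W<z^\theta/4)\le C\mathcal E,\qquad \P(W>0)\ge(1+C\mathcal E)^{-1}.$$
\end{lemma}

\begin{proof}
Write $Z=Z^{v,z}$. Summation by parts gives
$$W=f(z)+\sum_{x\in\T_v}\Delta_x,\qquad \Delta_x=\sum_{y:\,y^{-1}=x}\varphi(y)\big(f(Z(y))-f(Z(x))\big).$$
Let $\mathcal F_k$ be generated by the stacks at depths less than $k$. Given $\mathcal F_k$, the variables $\Delta_x$ with $|x|=k$ are independent. Their conditional means are non-negative, by \eqref{eq:lyap}. By Minkowski's inequality and \eqref{eq:varf},
$$\E[\Delta_x^2\mid\mathcal F_k]\le C\varphi(x)^2Z(x)^{2\theta-1}.$$
Therefore $W\ge z^\theta/2+N$, where $N=\sum_x(\Delta_x-\E[\Delta_x\mid\mathcal F_{|x|}])$ is a sum of centred orthogonal terms. Proposition~\ref{prop:mom}(a) gives $\E N^2\le Cz^{2\theta}\mathcal E$. The two claims follow from the inequalities of Chebyshev and Cantelli.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

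Take $u_0=z_1$. By enlarging $C$, we may assume that $A\ge8$.

\textbf{Upper bound.} Suppose that $I_s(u,1/A)<\infty$. This number is positive, because $p_u(o)\ge1$ forces every admissible $K$ to contain $o$. Choose $K$ with $p_u(\partial K)\le1/A$ and $c_s(K)\le2I_s(u,1/A)$.

By Proposition~\ref{prop:mom}(a), the field $Z^u$ vanishes on $\partial K$ with probability at least $1-C/A$. It is then supported in $K$, which settles the case $s=*$. For $s\in\{0,1\}$, the same proposition gives $\E\sum_{x\in K}Z^u(x)^s\le Cc_s(K)$. The bound follows from \eqref{eq:U} and Markov's inequality.

\textbf{Lower bound for $s\in\{0,1\}$.} Fix $0<J<\tilde I_s(u,A)$ and $n\ge1$. Consider the following finite network with source $\rho$ and an added sink.
\begin{itemize}
\item For $1\le|x|\le n$, the edge from $x^{-1}$ to $x$ has capacity $\tilde p_u(x)/A$.
\item For $1\le|x|<n$, an edge from $x$ to the sink has capacity $w_s(x)/J$.
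\item For $|x|=n$, an edge from $x$ to the sink has infinite capacity.
\end{itemize}
Given a cut of finite capacity, let $K$ be the component of $\rho$ on its source side. The capacity of the cut is at least $\tilde p_u(\partial K)/A+c_s(K)/J$. This is at least $1$, since either $\tilde p_u(\partial K)>A$ or $c_s(K)>J$.

By the max-flow min-cut theorem there is a unit flow. Let $\mu(x)$ be the amount that it sends from $x$ to the sink. Then $\mu$ is a probability measure, and
\begin{equation}\label{eq:mu}
\varphi(x)=\mu(\T_x)\le\tilde p_u(x)/A\quad\text{for all }x,\qquad \mu(x)\le w_s(x)/J\quad\text{for }|x|<n.
\end{equation}
We apply Lemma~\ref{lem:flow} with $v=o$ and $z=u$. Since $\sum_{x\in S_k}\varphi(x)^2\le\max_{S_k}\varphi$ and $1\wedge t\le t^{1/(2\theta)}$,
\begin{equation}\label{eq:energy}
\mathcal E\le\frac Cu\sum_{k\le u}\Big(1\wedge\frac{(u/k)^\theta}A\Big)+\frac CA\sum_{k>u}\frac1{k(1+\log(k/u))^2}\le CA^{-1/(2\theta)}.
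\end{equation}
Thus $\sum_x\mu(x)Z^u(x)^\theta\ge u^\theta/4$, except with probability $CA^{-1/(2\theta)}$. Put $Q=(A/8)^{1/\theta}\geq1$, and split this sum into three parts.
\begin{itemize}
\item The terms with $Z^u(x)>Q(u+|x|)$ have total expectation at most
$$\sum_x\mu(x)\frac{\E Z^u(x)^{\theta+1}}{Q(u+|x|)}\le\frac{Cu^\theta}Q.$$
Their sum exceeds $u^\theta/8$ with probability at most $C/Q$.
\item The remaining terms with $|x|=n$ vanish on $\{U_s(u)<\infty\}$, outside an event whose probability tends to $0$ as $n\to\infty$. This is because $Z^u$ has finite support on $\{U_s(u)<\infty\}$.
\item Every other term is at most $Q^\theta u^\theta Z^u(x)^s/J$, by \eqref{eq:mu} and $s\le\theta$. These terms sum to at most $Q^\theta u^\theta U_s(u)/J$.
\end{itemize}
Letting $n\to\infty$, we find that $U_s(u)\ge J/(8Q^\theta)=J/A$ with probability at least $1-CA^{-1/(2\theta)}$. Finally, let $J\uparrow\tilde I_s(u,A)$.

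\textbf{Lower bound for $s=*$.} Take an integer $1\le n\le\tilde I_*(u,A)$. Use the same network, but remove the edges to the sink from depths less than $n$. Every cut again has capacity at least $1$. We obtain a probability measure $\mu$ on $S_n$ satisfying \eqref{eq:energy}. By Lemma~\ref{lem:flow}, the field $Z^u$ is non-zero somewhere on $S_n$ with probability at least $1-CA^{-1/(2\theta)}$. Letting $n$ increase to $\tilde I_*(u,A)$ completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $s\in\{0,1\}$. Since $\theta>d+s$, summation over dyadic shells gives
$$\E U_s(u)\le C\sum_xw_s(x)\le Cu^{d+s}.$$
If $\tilde p_u(\partial K)\le A$, then $\partial K$ has no vertex of depth less than $uA^{-1/\theta}$, so $K$ contains all such vertices. Hence $\tilde I_s(u,A)\ge c_Au^{d+s}$ for large $u$. By Theorem~\ref{thm:general}, the variables $U_s(u)/u^{d+s}$ and their reciprocals are tight.

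Consequently, with probability as close to $1$ as we wish, $\sigma_{u_-}\le n\le\sigma_{u_+}$ for suitable deterministic $u_\pm\asymp n^{1/(d+1)}$. The claim follows because the range is increasing.

(ii) By \eqref{eq:U} and parts (a) and (b) of Proposition~\ref{prop:mom}, $\E\sigma_1\asymp\sum_x|x|^{1-\theta}$.
\end{proof}

\section{$\Z^d$-like trees}\label{sec:like}

In this section $\T$ satisfies \eqref{eq:like}, and we put $b=d-1$. In particular $|S_k|\asymp k^b$, and $\T$ has no leaves.

\subsection{Proof of Theorem \ref{thm:phases} when $\theta>d-1$}

Let $\kappa=\theta/(\theta-b)>1$. We claim that, almost surely,
\begin{equation}\label{eq:exponents}
U_*(u)=u^{\kappa+o(1)},\qquad U_s(u)=u^{\max\{d+s,\,(1+s)\kappa\}+o(1)}\quad(s=0,1).
\end{equation}
Fix a small $\eps>0$ and put $A=u^\eps$.

For the upper bounds, let $K$ be the ball of radius $m=\lceil(CAu^\theta)^{1/(\theta-b)}\rceil$, with $C$ large. Then $p_u(\partial K)\le1/A$ and $c_*(K)=m$. For $s\in\{0,1\}$, we use $u^\theta\le m^{\theta-b}$ to get
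$$c_s(K)\le C\big(u^{d+s}+u^\theta m^{d+s-\theta}\big)\log m\le C\big(u^{d+s}+m^{1+s}\big)\log m.$$

For the lower bounds, let $m=\lfloor u^{\kappa-2\eps/(\theta-b)}\rfloor$. We have $m\ge u$ if $\eps$ is small. Let $K$ be any finite subtree with $\tilde p_u(\partial K)\le A$, and let $\nu$ be the uniform measure on $S_n$ for some $n>m$. By \eqref{eq:like}, $\nu(\T_x)\le C|x|^{-b}$ for $|x|\le n$. Therefore, for large $u$,
$$\sum_{x\in\partial K,\ |x|\le m}\nu(\T_x)\le C\,\tilde p_u(\partial K)\,u^{-\theta}m^{\theta-b}\log^2u\le Cu^{-\eps}\log^2u\le\frac12.$$
For each $k\le m$, the subtrees rooted in $K\cap S_k$ thus carry at least half of $\nu$. It follows that $|K\cap S_k|\ge ck^b$. Hence $c_*(K)\ge m$. Since now $u^\theta\ge m^{\theta-b}$, we also get
$$c_s(K)\ge c\max\{u^{d+s},\,u^\theta m^{d+s-\theta}\}\ge c\max\{u^{d+s},\,m^{1+s}\}.$$

Apply Theorem~\ref{thm:general} and the Borel--Cantelli lemma along $u=2^i$. Since the $U_s$ are monotone in $u$ and $\eps$ is arbitrary, \eqref{eq:exponents} follows.

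Put $\beta=\max\{d+1,2\kappa\}$. Since $\sigma_{L_n}\le n<\sigma_{L_n+1}$, the three limits in Theorem~\ref{thm:phases} are
$$\frac1\beta,\qquad\frac{\max\{d,\kappa\}}\beta,\qquad\frac\kappa\beta.$$
Finally, $\kappa\ge d$ is equivalent to $\theta\le d$, and $2\kappa\ge d+1$ is equivalent to $\theta\le d+1$. This gives the last three rows of the table. \qed

\subsection{Proof of Theorem \ref{thm:phases} when $\theta\le d-1$}

The return times may now be infinite, so we stop the walk at $\tau_n$, the hitting time of $S_n$. It suffices to show that, almost surely,
\begin{equation}\label{eq:transient}
\tau_n=n^{2+o(1)},\qquad|R_{\tau_n}|=n^{1+o(1)},\qquad 1+L_{\tau_n}=n^{o(1)}.
\end{equation}

\textbf{Step 1: reaching depth $n$ from a given vertex.} Let $1\le k\le n/2$ and $x\in S_k$. Let $N_x$ be the least $z$ such that $Z^{x,z}$ is non-zero somewhere on $S_n$. By Lemma~\ref{lem:RK}, if the walk enters $\T_x$ often enough, then its $N_x$-th excursion into $\T_x$ is the first one to reach depth $n$.

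Apply Lemma~\ref{lem:flow} to the uniform measure on $\T_x\cap S_n$. Since $b\ge\theta\ge1$,
$$\mathcal E\le Cz^{-\theta}\sum_{j=k}^n(k/j)^\theta(z+j)^{\theta-1}\le C\max\{k/z,\,(k/z)^\theta\}\log n.$$
Consequently, for $z\ge1$ and $Q\ge z_1$,
\begin{equation}\label{eq:N}
\P(N_x\le z)\ge\frac{c\,(1\wedge z/k)^\theta}{\log n},\qquad\P(N_x>Qk)\le\frac{C\log n}Q.
\end{equation}
For $z<z_1$, the first bound follows by using \eqref{eq:H3} to give a child of $x$ a value at least $z_1$, and then applying the lemma at that child.

\textbf{Step 2: upper bounds.} Consider the modified walk in which every instruction at $x$ points to $x^{-1}$. Let $M_x\le\infty$ be the number of its visits to $x$ before it reaches $S_n$. This variable depends only on the stacks outside $\T_x$, so it is independent of $N_x$.

Until time $\tau_n$, the modified walk is obtained from $\X$ by erasing the excursions below $x$. Thus $\mathsf C_{\tau_n}(x)=M_x\wedge N_x$, and $X_{\tau_n}\in\T_x$ if and only if $N_x\le M_x$. These events are disjoint for different $x\in S_k$, so \eqref{eq:N} gives
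\begin{equation}\label{eq:hazard}
\sum_{x\in S_k}\E(1\wedge M_x/k)^\theta\le C\log n.
\end{equation}
Put $Q=\lceil n^\eps\rceil$. By independence, \eqref{eq:N} and \eqref{eq:hazard},
\begin{equation}\label{eq:bad}
\P\Big(\max_{x\in S_k}\mathsf C_{\tau_n}(x)>Qk\Big)\le\sum_{x\in S_k}\P(M_x\ge k)\,\P(N_x>Qk)\le\frac{C\log^2n}Q.
\end{equation}
Outside this event, Lemma~\ref{lem:RK} gives $\mathsf C_{\tau_n}\le Z^{x,z_x}$ on $\T_x$, where $z_x=M_x\wedge Qk$.

Each $x\in S_k$ has at most $Ck$ descendants $y$ with $2k\le|y|<4k$. For such $y$ and $s\in\{0,1\}$, Proposition~\ref{prop:mom}(a) gives
$$\E\big[Z^{x,z_x}(y)^s\mid M_x\big]\le Cz_x^\theta k^{s-\theta}\le Ck^sQ^\theta(1\wedge M_x/k)^\theta.$$
By \eqref{eq:hazard}, the sum of these expectations over $x$ and $y$ is at most $Ck^{1+s}Q^\theta\log n$.

We now sum over the powers of two $k\le n/2$, which covers all depths from $2$ to $n$. Depth $1$ is controlled by \eqref{eq:bad} with $k=1$. By Markov's inequality, with probability at least $1-Cn^{-\eps}\log^3n$,
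$$L_{\tau_n}\le Q,\qquad\sum_y\mathsf C_{\tau_n}(y)^s\le Cn^{1+s}Q^{\theta+1}\quad(s=0,1).$$
The Borel--Cantelli lemma along $n=2^i$ and monotonicity give the upper bounds in \eqref{eq:transient}.

\textbf{Step 3: lower bounds.} Clearly $|R_{\tau_n}|\ge n$, so only $\tau_n$ remains. Fix a path $\rho=v_0,\dots,v_n$. On the event $\{X_{\tau_n}=v_n\}$, put $\mathsf c_j=\mathsf C_{\tau_n}(v_j)\ge1$. For $1\le j<n$, the walk has stepped $\mathsf c_j-1$ times from $v_j$ to $v_{j-1}$, and its last step from $v_j$ was to $v_{j+1}$. Hence
\begin{equation}\label{eq:sandwich}
\Psi_{v_{j+1}}(\mathsf c_j-1)\le\mathsf c_{j+1}-1,\qquad\mathsf c_{j+1}\le\Psi_{v_{j+1}}(\mathsf c_j).
\end{equation}

Let $z=\lfloor n^{1-\eps}\rfloor$. By parts (a) and (c) of Proposition~\ref{prop:mom}, there are constants $c',C'$ such that the following event has probability at least $1/2$, where $\ell=\lceil C'z\rceil$. The chain started from $z$ at $v_j$ stays above $z/2$ for $c'z$ steps and is at $0$ after $\ell$ steps.

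Suppose that this event occurs for some $j\le n-\ell$, and that $X_{\tau_n}=v_n$. The second inequality in \eqref{eq:sandwich} forces $\mathsf c_j>z$. The first then gives $\mathsf c_i\ge z/2$ for $c'z$ consecutive indices $i$. Therefore $\tau_n\ge cz^2$.

The events for $j=1,1+\ell,1+2\ell,\dots$ are independent, and there are at least $cn^\eps$ of them. A union bound over $v_n\in S_n$ gives
$$\P(\tau_n<cz^2)\le Cn^b\,2^{-cn^\eps}.$$
This is summable in $n$, which proves \eqref{eq:transient}. \qed

\subsection{Proof of Theorem \ref{thm:shape}}

Since $\theta>d-1$, every $\sigma_u$ is finite by \eqref{eq:exponents}, and $\mathsf C_{\sigma_u}=Z^u$. For $s\in\{0,1\}$, put
$$\Phi_s(k)=\frac1{|S_k|}\sum_{x\in S_k}Z^u(x)^s,\qquad j=\lfloor\sqrt u\rfloor.$$

\textbf{Step 1: the profile.} Let $\Omega_u$ be the event that $|Z^u(v)-u|\le u^{4/5}$ whenever $1\le|v|\le j$. By Proposition~\ref{prop:mom}(c) with $p$ large, $\sum_u\P(\Omega_u^c)<\infty$. This proves (i) for $k\le j$.

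For $k>j$, write $\Phi_s(k)=\sum_{v\in S_j}a_v\xi_v$. Here $a_v=|\T_v\cap S_k|/|S_k|\le Cj^{-b}$, and $\xi_v$ is the average of $Z^u(x)^s$ over $x\in\T_v\cap S_k$. The event $\Omega_u$ belongs to $\mathcal F_j$, the $\sigma$-field of the stacks at depths less than $j$. Given $\mathcal F_j$, the variables $\xi_v$ are independent. On $\Omega_u$, their conditional $L^p$ norms are at most $C_p(u+k)^s$, by Proposition~\ref{prop:mom}(a).

We have $\sum_va_v^2\le Cu^{-b/2}$. By the Marcinkiewicz--Zygmund inequality, the conditional $L^p$ norm of $\Phi_s(k)-\E[\Phi_s(k)\mid\mathcal F_j]$ is therefore at most $C_pu^{-b/4}(u+k)^s$ on $\Omega_u$. Take $p$ large and apply the Borel--Cantelli lemma. Almost surely, for all large $u$,
\begin{equation}\label{eq:conc}
\big|\Phi_s(k)-\E[\Phi_s(k)\mid\mathcal F_j]\big|\le u^{-b/8}(u+k)^s\qquad\text{for }j<k\le u^2.
\end{equation}
On $\Omega_u$, Proposition~\ref{prop:limit} and the continuity of $m_s$ give
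$$\E[\Phi_s(k)\mid\mathcal F_j]=u^s\big(m_s(k/u)+o(1)\big)$$
uniformly in $j<k\le t_0u$. This proves (i).

\textbf{Step 2: the total mass.} Assume that $\theta>d+s$, and put $\eta=b/(16(d+1))$. We show that depths beyond $t_0u$ contribute little to $U_s(u)=\sum_k|S_k|\Phi_s(k)$.

Consider first $t_0u<k\le u^{1+\eta}$. By Proposition~\ref{prop:mom}(a), on $\Omega_u$ the conditional means of these terms sum to at most $Ct_0^{d+s-\theta}u^{d+s}$. By \eqref{eq:conc}, their deviations from the conditional means sum to at most
$$Cu^{(d+s)(1+\eta)-b/8}=o(u^{d+s}).$$

Next consider $k>u^{1+\eta}$. For all $u\in[2^i,2^{i+1}]$, the contribution of these depths is at most
$$\sum_{|x|>2^{i(1+\eta)}}Z^{2^{i+1}}(x)^s.$$
This sum has mean at most $C2^{i(d+s)}\,2^{-i\eta(\theta-d-s)}$. By Markov's inequality and the Borel--Cantelli lemma, it is $o(2^{i(d+s)})$ almost surely.

Propositions~\ref{prop:mom}(a) and~\ref{prop:limit} also give $m_s(t)\le Ct^{s-\theta}$. Combining these bounds with (i) and letting $t_0\to\infty$, we obtain, almost surely,
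$$U_s(u)=u^s\sum_xm_s(|x|/u)+o(u^{d+s}).$$
The main term has order $u^{d+s}$. For $s=0$ it equals $\E[\Vol(u\zeta)]$. For $s=1$ we have $D>0$, and it equals
$$D\,\E\sum_x(u\zeta-|x|)_+=D\,\E\int_0^{u\zeta}\Vol(r)\,dr.$$
This proves (ii) and (iii).

\textbf{Step 3: the constants.} Suppose that $\theta>d+1$ and $\Vol(r)\sim vr^d$. For $p<\theta$ we have $\E\zeta^p=\Gamma(\theta-p)/\Gamma(\theta)$. By dominated convergence,
$$|R_{\sigma_u}|\sim\frac{v\,\Gamma(\theta-d)}{\Gamma(\theta)}\,u^d,\qquad\sigma_u\sim\frac{2Dv\,\Gamma(\theta-d-1)}{(d+1)\Gamma(\theta)}\,u^{d+1}.$$
Since $\sigma_{L_n}\le n<\sigma_{L_n+1}$, this gives \eqref{eq:slln}. \qed

\end{document}
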